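\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Aut}{\mathrm{Aut}_{alg}}
\newcommand{\AutZ}{\mathrm{Aut}_{\Z(\I)\text{-}alg}(\Z(A))}

\begin{document}

\title[Intertwiners, Miyashita action and Azumaya monoids]
{Intertwiners, Miyashita Action and Azumaya Monoids: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

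\begin{abstract}
We give a short, self-contained proof of the theorems of Ardizzoni and El Kaoutit
on the bijectivity of the Miyashita action in a monoidal category. Morphisms with
values in a monoid are multiplied as if they were elements. One can divide by an
invertible subobject, and this single fact yields the action, its multiplicativity
and its injectivity. No duality theory, relative tensor product or internal hom is
needed. For an Azumaya monoid, the proof identifies the group of invertible
subobjects with the group of automorphisms in every braided monoidal category,
with no generator, separability or direct summand hypothesis. The same hypotheses
disappear from the application to comodules over a flat Hopf algebroid.
\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section*{Introduction}

\subsection{Motivation and earlier work}
An automorphism $\alpha$ of a central simple algebra $A$ is conjugation by any
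non-zero element of the line
$J_\alpha=\{x\in A\mid \alpha(a)x=xa \text{ for all } a\in A\}$. For an Azumaya
algebra over a commutative ring, $J_\alpha$ may fail to be free, but Rosenberg and
Zelinsky \cite{RZ} showed that it is an invertible module; see also
\cite[Chapter IV]{KO}. Miyashita \cite[\S1]{Mi} let the invertible sub-bimodules
of an arbitrary ring extension act on its centralizer. For an Azumaya algebra,
this action identifies invertible submodules with automorphisms.

Ardizzoni and El Kaoutit \cite{AE} extended Miyashita's results to abelian
monoidal categories. Their proof passes through dualizable data, tensor products
over submonoids, internal hom functors and a long series of diagrammatic
computations.

Two other lines of work are close to ours. The Rosenberg--Zelinsky sequence has
categorical versions \cite{VZ,BFRS}. In particular, Davydov and Nikshych
\cite[\S5.5]{DN} attach an invertible object to an automorphism of an Azumaya
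algebra in a braided tensor category, by carrying the twisted bimodule across the
monoidal equivalence of \cite[Theorem 3.1]{VZ}. This uses the tensor product over
the algebra, and it gives a homomorphism to the Picard group, which is not
injective in general. On the other hand, G\'omez-Torrecillas and Mesablishvili
\cite{GM} place groups of invertible subobjects in exact sequences attached to an
adjunction in a bicategory.

The purpose of this note is to obtain the main results of \cite{AE} directly from
the equation $\alpha(a)x=xa$.

\subsection{Description of the results}
Let $A$ be a monoid in a monoidal category $(\M,\otimes,\I)$, with monic unit. Let
$\Inv(A)$ be its group of invertible subobjects, $\Aut(A)$ its group of monoid
automorphisms, and $\Z=\Hom(\I,-)$. The Miyashita action is a homomorphism $\Phi$
from $\Inv(A)$ to the automorphism group of $\Z(A)$. When $\M$ is braided it
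factors as $\Phi=\Omega\circ\Gamma$, where $\Gamma:\Inv(A)\to\Aut(A)$ and
$\Omega(\alpha)=\Z(\alpha)$.

Section \ref{sec:div} contains a division lemma. In Section \ref{sec:action} we
use it to construct $\Phi$ and $\Gamma$, and to prove their injectivity, by one
argument for both.

Section \ref{sec:Phi} concerns $\Phi$. Theorem \ref{thm:image} determines its
image, and is \cite[Theorem 3.4]{AE}. Theorem \ref{thm:onto} gives conditions for
its bijectivity, and contains \cite[Theorem 3.12]{AE} without the flatness
assumption made there.

Section \ref{sec:Gamma}, whose main result depends only on Sections \ref{sec:div}
and \ref{sec:action}, concerns Azumaya monoids. Theorem \ref{thm:Azumaya} states
that
\[
\Gamma:\Inv(A)\longrightarrow\Aut(A)
\]
is an isomorphism whenever $A\otimes-$ is an equivalence from $\M$ to the category
of $A$-bimodules. In \cite[Corollary 4.9]{AE} this is proved under further
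assumptions: $\M$ is symmetric, abelian and bicomplete, $\I$ is a generator, $A$ is
separable and has an internal hom functor, and the bimodule $A\otimes A$ is a
direct summand of a finite sum of copies of $A$. The remaining assertions of that
corollary are recovered in Corollary \ref{cor:full}. Section \ref{sec:Hopf} gives
the application to Hopf algebroids.

Several ideas are borrowed. Intertwiners and twisted bimodules go back to
\cite{RZ,Mi}, and our surjectivity proof for $\Gamma$ adapts that classical method.
An analogue of Lemma \ref{lem:div}(ii) appears in \cite[\S2]{GM}. The proof of
Theorem \ref{thm:onto} uses the standard fact that a surjective pairing in a Morita
context is bijective (cf.\ \cite{Pa}), and the twisting idea of
\cite[Theorem 3.10]{AE}. The simplification comes from replacing the duality
calculus by division, and the tensor product of bimodules by the product of
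morphisms. No result of the papers just cited is used in the proofs. References to
\cite{AE} follow the numbering of its arXiv version.

\subsection{Notation and standing assumptions}
By the coherence theorem we may take $\M$ to be strict. An object and its identity
morphism are denoted by the same letter, and composition is always written
$\circ$. We fix a monoid $(A,m,u)$, and assume in Sections
\ref{sec:div}--\ref{sec:Phi} that $u$ is monic.

Juxtaposition is reserved for the \emph{product} of two morphisms $x:X\to A$ and
$y:Y\to A$:
\[
xy:=m\circ(x\otimes y):X\otimes Y\longrightarrow A .
\]
Thus $Ax=m\circ(A\otimes x)$ and $AA=m$. This product, which is the usual tensor
product of the slice category $\M/A$, is associative with unit $u$. It makes
$\Z(A)$ an ordinary monoid. All computations below rest on the rule
\begin{equation}\label{eq:rule}
(x\circ f)(y\circ g)=(xy)\circ(f\otimes g).
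\end{equation}
We write $x\le x'$ if $x=x'\circ f$ for some $f$, and $x\cong x'$ if $f$ can be
chosen invertible. By \eqref{eq:rule}, both relations are compatible with the
product. For monomorphisms, $x\le x'\le x$ implies $x\cong x'$. Finally, the left
$A$-linear morphisms $A\otimes W\to A$ are the morphisms $Aw$ with $w:W\to A$, and
$w=(Aw)\circ(u\otimes W)$ is determined by $Aw$.

\section{Invertible subobjects and division}\label{sec:div}

In this section we describe invertible subobjects as the units for the product.

\begin{definition}
A morphism $x:X\to A$ is called a \emph{unit} if $xy\cong u\cong yx$ for some
$y:Y\to A$, called an \emph{inverse} of $x$. In other words
\[
xy=u\circ\mu,\qquad yx=u\circ\nu
\]
for some isomorphisms $\mu:X\otimes Y\to\I$ and $\nu:Y\otimes X\to\I$. The
$\cong$-classes of units form a group under the product, denoted by $\Inv(A)$.
\end{definition}

\begin{lemma}\label{lem:div}
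Let $x$ be a unit, with $y,\mu,\nu$ as above.
\begin{enumerate}[(i)]
\item For every $c:T\otimes X\to A$ there is exactly one $a:T\to A$ with $ax=c$,
namely $a=(cy)\circ(T\otimes\mu^{-1})$.
\item The morphism $x$ is monic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). For every $a:T\to A$ we have $axy=a\circ(T\otimes\mu)$. So $ax=c$ forces the
stated formula, and right multiplication by $x$ is injective. By symmetry, right
multiplication by $y$ is injective too. The stated $a$ satisfies $axy=cy$, whence
$ax=c$.

(ii). If $x\circ f=x\circ g$, then $(xy)\circ(f\otimes Y)=(xy)\circ(g\otimes Y)$.
As $xy=u\circ\mu$ is monic, $f\otimes Y=g\otimes Y$. Tensoring on the right with
$X$ and using $Y\otimes X\cong\I$, we get $f=g$.
\end{proof}

By (ii), units and their inverses are subobjects of $A$. So $\Inv(A)$ is exactly
the group $\Inv_\I(A)$ of invertible subobjects considered in \cite{AE}.

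\section{Miyashita action and intertwiners}\label{sec:action}

Here we define $\Phi$ and $\Gamma$ by division. To treat them together, we work in
either of two settings.
\begin{itemize}
\item[(Z)] The category $\M$ is arbitrary. A \emph{test morphism} is an element of
$\Z(A)$, and an \emph{operator} is a map $\theta:\Z(A)\to\Z(A)$. The symbol
$\tau_{\I,W}$ stands for the identity of $W$.
\item[(B)] The category $\M$ has a braiding $\tau$. A \emph{test morphism} is any
morphism with codomain $A$, and an \emph{operator} is a morphism $\theta:A\to A$.
We put $\theta(a)=\theta\circ a$.
\end{itemize}

\subsection{The maps $\Phi$ and $\Gamma$}

\begin{definition}
A morphism $w:W\to A$ \emph{intertwines} the operator $\theta$ if
\begin{equation}\label{eq:int}
\theta(a)\,w=(wa)\circ\tau_{T,W}
\qquad\text{for every test morphism } a:T\to A .
\end{equation}
\end{definition}

In setting (Z) this reads $\theta(t)w=wt$ for all $t\in\Z(A)$. In setting (B), by
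naturality of $\tau$, it is equivalent to the single equation
$\theta w=(wA)\circ\tau_{A,W}$. In both settings $u$ intertwines the identity
operator, and, by naturality again, if $w$ intertwines $\theta$ then so does every
$w'\le w$.

\begin{lemma}\label{lem:prod}
If $w$ intertwines $\theta$ and $w'$ intertwines $\theta'$, then $ww'$ intertwines
$\theta\circ\theta'$.
\end{lemma}

\begin{proof}
For a test morphism $a:T\to A$,
\begin{align*}
\theta(\theta'(a))\,ww'&=(w\,\theta'(a)\,w')\circ(\tau_{T,W}\otimes W')\\
&=(ww'a)\circ(W\otimes\tau_{T,W'})\circ(\tau_{T,W}\otimes W')
=(ww'a)\circ\tau_{T,W\otimes W'}. \qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:action}
Every unit $x$ intertwines exactly one operator $\theta_x$. It is a monoid
automorphism, of $\Z(A)$ in setting {\rm(Z)} and of $A$ in setting {\rm(B)}. The
assignment $x\mapsto\theta_x$ is a group homomorphism on $\Inv(A)$.
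\end{proposition}

\begin{proof}
Existence and uniqueness are Lemma \ref{lem:div}(i), applied to $c=xt$ in setting
(Z) and to $c=(xA)\circ\tau_{A,X}$ in setting (B). By uniqueness, $\theta_x$ depends
only on the class of $x$, and $\theta_u$ is the identity. By uniqueness and Lemma
\ref{lem:prod}, $\theta_{xx'}=\theta_x\circ\theta_{x'}$. In particular
$\theta:=\theta_x$ is invertible. For test morphisms $a:T\to A$ and $b:T'\to A$,
\begin{align*}
\theta(a)\theta(b)\,x&=(\theta(a)\,xb)\circ(T\otimes\tau_{T',X})
=(xab)\circ(\tau_{T,X}\otimes T')\circ(T\otimes\tau_{T',X})\\
&=(xab)\circ\tau_{T\otimes T',X}=\theta(ab)\,x ,
\end{align*}
and $\theta(u)x=xu=ux$. Cancelling $x$ gives $\theta(a)\theta(b)=\theta(ab)$ and
$\theta(u)=u$. In setting (B), the choice $a=b=A$ gives
$m\circ(\theta\otimes\theta)=\theta\circ m$.
\end{proof}

We write $\Phi_x$ for $\theta_x$ in setting (Z), and $\Gamma_x$ for $\theta_x$ in
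setting (B). Lemma \ref{lem:div}(i) gives
\begin{equation}\label{eq:formulas}
\Phi_x(t)=(xty)\circ\mu^{-1},\qquad
\Gamma_x=(xAy)\circ(\tau_{A,X}\otimes Y)\circ(A\otimes\mu^{-1}),
\end{equation}
which are the formulas defining $\Phi$ and $\Gamma$ in \cite[\S3.1, \S4.1]{AE}. In
the braided case, taking $a=t\in\Z(A)$ in \eqref{eq:int} shows that $x$ intertwines
$\Z(\Gamma_x)$. Hence $\Phi=\Omega\circ\Gamma$.

\subsection{When the action is injective}
We say that $A$ is \emph{{\rm(Z)}-central}, respectively \emph{{\rm(B)}-central}, if
in the corresponding setting every intertwiner $w$ of the identity operator
satisfies $w\le u$.

\begin{proposition}\label{prop:inj}
In either setting, assume that $A$ is central. If $x$ is a unit, then $w\le x$ for
every intertwiner $w$ of $\theta_x$. In particular $x\mapsto\theta_x$ is injective
on $\Inv(A)$.
\end{proposition}

\begin{proof}
Let $y$ be an inverse of $x$. It intertwines $\theta_x^{-1}$, so $yw$ intertwines
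the identity and $yw\le u$. Therefore $w\cong xyw\le xu=x$. If
$\theta_x=\theta_{x'}$, we get $x\le x'\le x$, and $x\cong x'$ since both are monic.
\end{proof}

\section{The bijectivity of $\Phi$}\label{sec:Phi}

This section takes place in setting (Z). We assume that $\M$ is additive and
complete, that $\otimes$ is additive in each variable, and that $\M$ is
\emph{Penrose}, which means $c\otimes W=W\otimes c$ for all $c\in\Z(\I)$ and all
objects $W$. The categories of \cite[\S3]{AE} have these properties.

Then $\Z(A)$ is a $\Z(\I)$-algebra through $c\mapsto u\circ c$. By
\eqref{eq:formulas} the map $\Phi_x$ is additive. It fixes $u\circ c$, because
$(u\circ c)x=x\circ(c\otimes X)=x\circ(X\otimes c)=x(u\circ c)$. So $\Phi$, like
$\Omega$, takes its values in $\AutZ$.

\subsection{The image of $\Phi$}
For $\theta\in\AutZ$, let $j_\theta:J_\theta\to A$ be the joint equalizer of the
pairs $\theta(t)A,\ At:A\to A$, where $t\in\Z(A)$. Thus $j_\theta$ is monic, and $w$
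intertwines $\theta$ if and only if $w\le j_\theta$. Put
\[
\G:=\bigl\{\theta\in\AutZ \bigm|
j_\theta\, j_{\theta^{-1}}\cong u\cong j_{\theta^{-1}}\,j_\theta\bigr\}.
\]
In the notation of \cite{AE}, $J_\theta={}_\theta J_1$ and
$J_{\theta^{-1}}={}_1J_\theta$. The hypothesis made there, that
$u_1:\I\to{}_1J_1$ is invertible, says precisely that $u$ is monic and $A$ is
(Z)-central. Under this hypothesis $\G$ is the set denoted there by
$\G_{\Z(\I)}(\Z(A))$.

\begin{theorem}\label{thm:image}
If $A$ is {\rm(Z)}-central, then $\G$ is a subgroup of $\AutZ$, and $\Phi$ induces
an isomorphism $\widehat\Phi:\Inv(A)\to\G$ with inverse $\theta\mapsto j_\theta$.
\end{theorem}

\begin{proof}
Let $x$ be a unit with inverse $y$, and let $\theta=\Phi_x$. Proposition
\ref{prop:inj} gives $j_\theta\cong x$ and $j_{\theta^{-1}}\cong y$, so
$\theta\in\G$. Conversely, if $\theta\in\G$, then $j_\theta$ is a unit which
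intertwines $\theta$, so $\Phi_{j_\theta}=\theta$.
\end{proof}

\subsection{When $\Phi$ is surjective}
For objects $M,N$ of an additive category, write $M\,|\,N$ if
$M=\sum_i g_i\circ f_i$ for finitely many $f_i:M\to N$ and $g_i:N\to M$. Write
$M\sim N$ if $M\,|\,N$ and $N\,|\,M$. The relation $\sim$ is an equivalence
relation, and additive functors preserve it. We use it for $A$-bimodules, with the
outer actions on $A\otimes A$, and also for left $A$-modules endowed with a right
action of the ring $\Z(A)$ by $A$-linear endomorphisms. Let $A_\theta$ be the left
module $A$ on which $t\in\Z(A)$ acts by $A\theta(t)$. Following \cite{AE}, put
\[
\Hh:=\bigl\{\theta\in\AutZ\bigm| A_\theta\sim A_1\bigr\},
\]
where $1$ is the identity of $\Z(A)$. For a bimodule $M$ and $\alpha\in\Aut(A)$, let
$M^\alpha$ be $M$ with its right action precomposed with $M\otimes\alpha$.

\begin{theorem}\label{thm:onto}
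Assume that $A$ is {\rm(Z)}-central and that $A\otimes A\sim A$ as bimodules. Then
\[
\Omega(\Aut(A))\subseteq\Hh\subseteq\G .
\]
Consequently, if $\Omega$ is surjective, then $\G=\AutZ$ and $\Phi$ is bijective. If
in addition $\Z$ is faithful, then $\Omega$ is bijective, and
\[
\Inv(A)\cong\G=\AutZ\cong\Aut(A).
\]
\end{theorem}

\begin{proof}
Let $\alpha\in\Aut(A)$. The functor $M\mapsto M^\alpha$ is additive, and
$A\otimes\alpha:A\otimes A\to(A\otimes A)^\alpha$ is an isomorphism of bimodules.
Hence
\[
A^\alpha\sim(A\otimes A)^\alpha\cong A\otimes A\sim A .
\]
Restricting the right actions to $\Z(A)$ gives $A_{\Omega(\alpha)}\sim A_1$. This is
the first inclusion.

Let $\theta\in\Hh$, and write $x:X\to A$ for $j_\theta$ and $y:Y\to A$ for
$j_{\theta^{-1}}$. By Lemma \ref{lem:prod} and centrality, $xy=u\circ\mu$ and
$yx=u\circ\nu$ for some morphisms $\mu$ and $\nu$. We have
$x\circ(\mu\otimes X)=xyx=x\circ(X\otimes\nu)$, so $\mu\otimes X=X\otimes\nu$.
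Likewise $\nu\otimes Y=Y\otimes\mu$. Therefore
\begin{equation}\label{eq:Morita}
\mu\otimes X\otimes Y=X\otimes Y\otimes\mu .
\end{equation}
The left $A$-linear endomorphisms of $A$ are the $Ap$ with $p\in\Z(A)$, and
$(Aq)\circ(Ap)=Apq$. So $Ap$ is a morphism $A_\theta\to A_1$ exactly when
$\theta(t)p=pt$ for all $t$, that is, when $p\le x$. In the same way, $Aq$ is a
morphism $A_1\to A_\theta$ exactly when $q\le y$. Thus $A_\theta\,|\,A_1$ means that
\[
u=\sum_i(x\circ p_i)(y\circ q_i)
\qquad\text{for some } p_i:\I\to X,\ q_i:\I\to Y .
\]
For $s=\sum_i p_i\otimes q_i$ this says $u=u\circ\mu\circ s$, so $\mu\circ s=\I$. By
\eqref{eq:Morita},
\[
s\circ\mu=(\mu\otimes X\otimes Y)\circ(X\otimes Y\otimes s)
=X\otimes Y\otimes(\mu\circ s)=X\otimes Y .
\]
Hence $\mu$ is invertible. Symmetrically, $A_1\,|\,A_\theta$ makes $\nu$ invertible,
and so $\theta\in\G$.

The last assertions follow from Theorem \ref{thm:image}, since $\Omega$ is injective
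when $\Z$ is faithful.
\end{proof}

\section{The bijectivity of $\Gamma$: Azumaya monoids}\label{sec:Gamma}

Now let $\M$ be any braided monoidal category. For an object $W$, let $F(W)$ be the
bimodule $A\otimes W$ with left action $m\otimes W$ and right action
$(m\otimes W)\circ(A\otimes\tau_{A,W}^{-1})$. This defines a functor
$F:\M\to{}_A\M_A$ with $F(\I)=A$. For symmetric $\M$ it is the functor
$A\otimes-:\M\to{}_{A^e}\M$ of \cite[Definition 4.3]{AE}, where $A$ is called
\emph{Azumaya} if $F$ is an equivalence and $m$ splits as a morphism of bimodules.
The bimodules $A^\alpha$ are defined as in Section \ref{sec:Phi}.

\subsection{The main theorem}

\begin{lemma}\label{lem:bimod}
Let $\alpha\in\Aut(A)$. The bimodule morphisms $F(W)\to A^\alpha$ are the morphisms
$Aw$ such that $w:W\to A$ intertwines $\alpha^{-1}$.
\end{lemma}

\begin{proof}
A left linear morphism $Aw$ is right linear if and only if
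$(AAw)\circ(A\otimes\tau_{A,W}^{-1})=Aw\alpha$, that is,
$(Aw)\circ\tau_{A,W}^{-1}=w\alpha$. Precomposing with the isomorphism
$\tau_{A,W}\circ(\alpha^{-1}\otimes W)$ turns this into
$\alpha^{-1}w=(wA)\circ\tau_{A,W}$.
\end{proof}

\begin{theorem}\label{thm:Azumaya}
If $F$ is an equivalence, then $u$ is monic, $A$ is {\rm(B)}-central, and
$\Gamma:\Inv(A)\to\Aut(A)$ is an isomorphism of groups.
\end{theorem}

\begin{proof}
For $f:W\to\I$ we have $F(f)=A\otimes f=A(u\circ f)$. As $F$ is faithful, $u$ is
monic. If $w$ intertwines the identity of $A$, then $Aw:F(W)\to F(\I)$ is a bimodule
morphism. As $F$ is full, $Aw=A(u\circ f)$ for some $f$, and $w=u\circ f$. So $A$ is
(B)-central, and $\Gamma$ is injective by Proposition \ref{prop:inj}.

Let $\alpha\in\Aut(A)$. As $F$ is essentially surjective, Lemma \ref{lem:bimod}
provides isomorphisms
\[
Ax:F(X)\longrightarrow A^{\alpha^{-1}},\qquad Ay:F(Y)\longrightarrow A^{\alpha},
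\]
where $x$ intertwines $\alpha$ and $y$ intertwines $\alpha^{-1}$. By Lemma
\ref{lem:prod} and centrality, $xy=u\circ\mu$ for some $\mu:X\otimes Y\to\I$. Now
\[
F(\mu)=Axy=(Ay)\circ\bigl((Ax)\otimes Y\bigr)
\]
is invertible, hence so is $\mu$. Thus $xy\cong u$, and symmetrically $yx\cong u$.
So $x$ is a unit which intertwines $\alpha$, that is, $\Gamma_x=\alpha$.
\end{proof}

\subsection{The case when $\I$ is a generator}
We can now compare $\Gamma$ with $\Phi$. Note that naturality of the braiding gives
the Penrose condition.

\begin{corollary}\label{cor:full}
Let $\M$ be a complete abelian braided monoidal category in which $\otimes$ is
additive in each variable and $\Z$ is faithful. Assume that $F$ is an equivalence.
Then $A$ is {\rm(Z)}-central, and $\Omega$ is injective with image $\G$. So the maps
\[
\Inv(A)\xrightarrow{\ \Gamma\ }\Aut(A)\xrightarrow{\ \omega\ }\G,
\qquad \omega(\alpha)=\Z(\alpha),
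\]
are isomorphisms, with composite $\widehat\Phi$. If moreover $m$ splits as a
morphism of bimodules and $A\otimes A\,|\,A$, then $\G=\Hh$.
\end{corollary}

\begin{proof}
Let $w:W\to A$ satisfy $tw=wt$ for all $t\in\Z(A)$, and let $\pi$ be the cokernel of
$u$. For $s:\I\to W$, put $b=w\circ s$. Then $(Ab)\circ t=tb=bt=(bA)\circ t$ for all
$t$, so $Ab=bA$ because $\Z$ is faithful. By (B)-centrality $b\le u$, whence
$\pi\circ w\circ s=0$. Faithfulness of $\Z$ now gives $\pi\circ w=0$. Since $u$ is
the kernel of $\pi$, we get $w\le u$. So $A$ is (Z)-central.

By Theorem \ref{thm:image}, $\Phi=\Omega\circ\Gamma$ is injective with image $\G$.
The same is true of $\Omega$, since $\Gamma$ is bijective. Under the last hypotheses
$A\otimes A\sim A$, and Theorem \ref{thm:onto} gives
$\G=\Omega(\Aut(A))\subseteq\Hh\subseteq\G$.
\end{proof}

Every assertion of \cite[Corollary 4.9]{AE} is contained in Corollary
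\ref{cor:full}.

\section{Application to comodules over a flat Hopf algebroid}\label{sec:Hopf}

Let $(R,H)$ be a commutative flat Hopf algebroid. The right $H$-comodules form a
symmetric monoidal category, with tensor product $\otimes_R$ and the usual flip.
For a monoid $A$ in this category, write $\Inv_R^H(A)$ for $\Inv(A)$ and
$\mathrm{Aut}^H_{R\text{-}alg}(A)$ for $\Aut(A)$.

\begin{corollary}
Let $A$ be an Azumaya $H$-comodule $R$-algebra. Then
\[
\Inv_R^H(A)\longrightarrow\mathrm{Aut}^H_{R\text{-}alg}(A),\qquad
X\longmapsto\Bigl(a\mapsto\sum_i x_i\,a\,y_i\Bigr)
\]
is an isomorphism of groups. Here $x_i\in X$ and $y_i\in Y$ satisfy
$\sum_i x_iy_i=1$, and $Y$ is the inverse of $X$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:Azumaya}, and evaluate \eqref{eq:formulas} using
$\mu^{-1}(1)=\sum_i x_i\otimes_R y_i$.
\end{proof}

This is \cite[Corollary 5.5]{AE} without the assumptions that $R$ is a generator
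and that $A\otimes_RA\,|\,A$. The formula also shows that the isomorphism is the
restriction of Miyashita's classical map, a point raised in
\cite[Remark 5.6]{AE}. Both assumptions can fail in very small examples.

\begin{example}
Let $\M$ be the category of complex representations of the quaternion group $Q_8$,
and let $A=\mathrm{End}_{\mathbb C}(V)$, where $V$ is irreducible of dimension two.
This monoid is Azumaya, and $\I$ is not a generator. Since $\Z(A)=\mathbb C$, every
bimodule morphism $A\otimes A\to A$ is a multiple of $m$, so $A\otimes A\,|\,A$
fails. The invertible subobjects of $A$ are the four lines spanned by the images of
$1,i,j,k\in Q_8$, and Theorem \ref{thm:Azumaya} gives
$\Aut(A)\cong(\mathbb Z/2\mathbb Z)^2$.
\end{example}

\end{document}
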